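# Directional errors of stepwise pairwise comparisons for any number of populations

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider all pairwise comparisons of $k$ location parameters, where each rejection is followed by a statement of which parameter is larger. Stepwise procedures are calibrated for type I errors, and it is a long-standing question whether they also control errors of direction. We settle this question for exponential location parameters, for every $k$ and every level, with the scale known or estimated. In a balanced design, every multiple range test has the same worst-case error rate whether or not directional errors are counted. The procedures of Shaffer, Hochberg and Hommel are also valid in balanced designs, and the closed likelihood ratio test is valid in all designs. For normal means with an estimated variance, we prove a finite-sample bound on the directional error rate of every multiple range test. It yields a step-down studentized range test with directional control for all $k$ and all degrees of freedom. The critical values of this test are somewhat larger than Ryan's, and we do not prove that Ryan's own values suffice in the normal model.

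## 1 Introduction

Let $\theta=(\theta_1,\ldots,\theta_k)$ be unknown location parameters with independent estimates $X_1,\ldots,X_k$. The pairwise comparison problem is to test the hypotheses $H_{uv}:\theta_u=\theta_v$ while controlling the familywise error rate (FWER). An analyst who rejects $H_{uv}$ and sees $X_u>X_v$ will report that $\theta_u>\theta_v$. The relevant quantity is therefore the directional FWER,

$$
\mathrm{dFWER}(\theta)=\mathbb P_\theta\big(\theta_u>\theta_v\text{ is declared for some }u,v\text{ with }\theta_u\le\theta_v\big).
$$

Tukey's single-step procedure controls the dFWER because it comes from simultaneous confidence intervals. This argument does not apply to stepwise procedures. A correct rejection lowers later critical values, and so makes a wrong direction easier to declare.

Shaffer (1980) showed that a step-down procedure can control the FWER and fail to control the dFWER. She also proved directional control for independent test statistics under a monotone likelihood ratio condition. Finner (1999) extended her theorem to a large class of closed tests, and treated Fisher's least significant difference test for three means. Guo and Romano (2015) give further results and a review. Pairwise differences are not independent, and we know of no published proof of directional control for the usual multiple range tests with general $k$. One can instead test the $k(k-1)$ one-sided hypotheses, in the manner of Bauer et al. (1986). However, at least half of these are never rejected, which limits the gain from stepping down.

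### 1.1 Stepwise procedures for pairwise comparisons

Let $S>0$ be an estimate of scale that is independent of $X$, and let $R_{\mathcal I}=\max_{i\in\mathcal I}X_i-\min_{i\in\mathcal I}X_i$. The *multiple range test* with critical values $0\le c_2\le\cdots\le c_k$ declares $\theta_u>\theta_v$ if

$$
X_u>X_v\quad\text{and}\quad R_{\mathcal I}>c_{|\mathcal I|}S\ \text{ for all }\mathcal I\supseteq\{u,v\}. \tag{1}
$$

Let $\alpha_p(c)$ be the probability that the range of $p$ estimates with equal parameters exceeds $cS$. Table 1 gives the classical choices of $\alpha_p(c_p)$; see Ryan (1960), Einot and Gabriel (1975), Welsch (1977) and Hochberg and Tamhane (1987). The critical values are increased, if necessary, to make them nondecreasing.

**Table 1.** Multiple range tests.

| Procedure | $\alpha_p(c_p)$ | FWER $\le\alpha$ for all $k$ |
|---|---|---|
| Newman–Keuls | $\alpha$ | no |
| Duncan | $1-(1-\alpha)^{p-1}$ | no |
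| Ryan | $p\alpha/k$ | yes |
| Tukey–Welsch | $1-(1-\alpha)^{p/k}$ if $p\le k-2$, otherwise $\alpha$ | yes |

One can also apply the procedures of Holm (1979), Shaffer (1986), Hochberg (1988) or Hommel (1988) to the pairwise $p$-values. For the last two, the usual proof even of FWER control needs the Simes inequality. Yekutieli (2008) established it for pairwise differences of normal means under conditions on the rejection thresholds. For general two-sided normal tests it is open (Wei, 2026; Zhang, 2026).

### 1.2 Overview of the results

For exponential location parameters, we show that directional control follows from type I control under a mild consistency condition (Proposition 3.1). The proof uses the data to select a partition of the populations. Given this selection, each block behaves exactly as if its parameters were equal. The result covers all the tests in Table 1 and the closed likelihood ratio test (Proposition 3.2). We also prove the Simes inequality for pairwise differences in this model, at every level (Proposition 3.3).

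For normal means, and more generally for symmetric log-concave errors, we bound the dFWER of any multiple range test by a quantity that is free of $\theta$ (Proposition 4.1). The bound requires $k-1$ double integrals. Calibrating it gives a valid test, Procedure 4.1.

We give background in §2, and treat the exponential model in §3 and the normal model in §4. In §5 we state what remains open. The proofs are in Appendix A.

## 2 Background

**Partitions and closed testing.** For a partition $\pi$ of $\{1,\ldots,k\}$, let $H_\pi$ state that $\theta$ is constant on each block. These are the intersections of the pairwise hypotheses. Given a local test of each $H_\pi$, the closed test rejects $H_{uv}$ if every partition that puts $u$ and $v$ in one block is rejected (Marcus et al., 1976).

**The Simes test.** For ordered $p$-values $P_{(1)}\le\cdots\le P_{(m)}$, the test of Simes (1986) rejects if $P_{(r)}\le r\alpha/m$ for some $r$. The Simes inequality states that its size is at most $\alpha$. Hommel's procedure is the closure of this test over all subsets of hypotheses. Its rejections include those of Hochberg and Holm.

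**Conditioning on signs.** Under a monotone likelihood ratio, a one-sided $p$-value remains valid after selection and rescaling (Zhao et al., 2019; Ellis et al., 2020). Heller and Solari (2024) conditioned on the observed signs to obtain directional inference from independent statistics. We use this technique in §4, taking signs relative to each $\theta_u$ in turn. The inequality we need is that a log-concave survival function $\bar F$ satisfies

$$
\frac{\bar F(s+\delta)}{\bar F(\delta)}\le\frac{\bar F(s)}{\bar F(0)}\qquad\text{for }s,\delta\ge0\text{ with }\bar F(\delta)>0. \tag{2}
$$

**Monotonicity of multiple range tests.** If (1) declares $\theta_u>\theta_v$, then it declares $\theta_{u'}>\theta_{v'}$ whenever $X_{u'}\ge X_u$ and $X_{v'}\le X_v$. Indeed, adding $u$ and $v$ to a set containing $u'$ and $v'$ does not change its range and cannot lower its critical value.

All estimates below have densities, so we ignore ties among them. Ties among the parameters are allowed.

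## 3 Exponential location parameters

Population $i$ provides $n_i$ independent observations $Y_{ij}=\theta_i+\sigma E_{ij}$, where the $E_{ij}$ are standard exponential. This is the usual model for guarantee times in life testing. After a logarithmic transformation, it also covers Pareto thresholds with a common shape and the endpoints of uniform distributions on $(0,\lambda_i)$.

Let $X_i=\min_jY_{ij}$. If $\sigma$ is known, put $S=\sigma$. Otherwise put

$$
S=\frac1\nu\sum_{i,j}(Y_{ij}-X_i),\qquad \nu=\sum_i(n_i-1)\ge1 .
$$

Then $n_i(X_i-\theta_i)/\sigma$ is standard exponential, and $\nu S/\sigma$ is gamma distributed with shape $\nu$, independently of $X$.

### 3.1 From type I control to directional control

The *excesses* of a block $B$ are the $|B|-1$ values $n_i(X_i-\min_{j\in B}X_j)$, where $i$ runs over the members of $B$ other than the minimizer. Under $H_\pi$, given the minimizers, all the excesses are independent exponential variables with mean $\sigma$. Our assumptions on the procedure are:

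**(A1)** For each partition $\pi$ there is an event $\mathcal A_\pi$ on which no two members of a block are declared different. It is determined by $S$ and the unordered excesses of each block.

**(A2)** If $\theta_u>\theta_v$ is declared, then $X_u>X_v$, and $\theta_u>\theta_w$ is also declared for every $w$ with $X_w<X_v$.

For a closed test, $\mathcal A_\pi$ is the acceptance region of the local test. With equal sample sizes, the second sentence of (A1) says that $\mathcal A_\pi$ is invariant under shifts and permutations within blocks. Let $a_\pi$ be the probability that $\mathcal A_\pi$ fails under $H_\pi$. The classical bound on the FWER is $\max_\pi a_\pi$.

**Proposition 3.1.** *If a procedure satisfies (A1) and (A2), then $\mathrm{dFWER}(\theta)\le\max_\pi a_\pi$ for every $\theta\in\mathbb R^k$.*

The proof uses records. Call $j$ a *leader* if $X_j<X_i$ for all $i\ne j$ with $\theta_i\ge\theta_j$. Attach each $i$ to the population with the smallest estimate in $\{j:\theta_j\ge\theta_i\}$, which is always a leader. This defines a random partition $\Pi$. It depends on $\theta$ and is used only in the proof.

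For example, let $\theta_1<\theta_2=\theta_3<\theta_4$ and $X=(2.1,1.4,3.0,2.6)$. The leaders are 2 and 4, and the blocks are $\{1,2,3\}$ and $\{4\}$. By (A2), the wrong declaration $\theta_3>\theta_4$ would force the declaration $\theta_3>\theta_2$ within the first block.

### 3.2 Multiple range tests and the closed likelihood ratio test

The likelihood ratio test of $H_\pi$ rejects for large values of

$$
L_\pi=\frac1S\sum_{B\in\pi}\sum_{i\in B}n_i\Big(X_i-\min_{j\in B}X_j\Big).
$$

Its critical value depends on $\pi$ only through the number of blocks. The closed test declares directions according to the order of the estimates.

**Proposition 3.2.** *(i) If all sample sizes equal $n$, then every multiple range test satisfies*

$$
\sup_\theta\mathrm{dFWER}(\theta)=\sup_\theta\mathrm{FWER}(\theta)
=\max_\pi\Big\{1-\mathbb E\prod_{B\in\pi,\ |B|\ge2}\big(1-e^{-nc_{|B|}S/\sigma}\big)^{|B|-1}\Big\}.
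$$

*In particular, the Ryan and Tukey–Welsch tests control the dFWER at level $\alpha$.*

*(ii) For arbitrary sample sizes, the closed likelihood ratio test at level $\alpha$ controls the dFWER at level $\alpha$.*

### 3.3 Procedures based on the pairwise $p$-values

Suppose that all sample sizes equal $n$. The two-sided $p$-value for $H_{ij}$ is $Q(n|X_i-X_j|/S)$. Here $Q(t)=e^{-t}$ if $\sigma$ is known, and $Q(t)=(1+t/\nu)^{-\nu}$ otherwise.

**Proposition 3.3.** *Let $\alpha\in(0,1)$. Under any $H_\pi$, the Simes test applied to all pairs within blocks has size at most $\alpha$. The procedures of Holm, Shaffer, Hochberg and Hommel, applied to all $\binom k2$ pairs, control the dFWER at level $\alpha$.*

## 4 Normal means with an estimated variance

Let $X_i=\theta_i+\sigma\varepsilon_i$, where the $\varepsilon_i$ are independent and have a common log-concave density that is symmetric about zero. Let $S$ be independent of $X$, with $S/\sigma$ having a known distribution. The balanced normal one-way layout is the main example. We take $\sigma=1$ without loss of generality.

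### 4.1 A bound for every configuration of the means

Let $G$ be the distribution function of $|\varepsilon_1|$. For $0\le x\le t$, put $\rho=\rho(t,x)=\{G(x)-G(t-x)\}_+$. Define

$$
\psi_p(t,x)=
\begin{cases}
1-\frac12\Big\{(1-\rho)^{\lfloor (p-1)/2\rfloor}+(1-\rho)^{\lceil (p-1)/2\rceil}\Big\}&\text{if }x\le t,\\[2pt]
1&\text{if }x>t,
\end{cases}
$$

with $0^0=1$, and let

$$
\beta_p(c)=p\,\mathbb E\,\psi_p\big(cS,|\varepsilon_1|\big). \tag{3}
$$

**Proposition 4.1.** *For every multiple range test and every $\theta\in\mathbb R^k$,*

$$
\mathrm{dFWER}(\theta)\le k\max_{2\le p\le k}\frac{\beta_p(c_p)}p. \tag{4}
$$

*Moreover, for $p\ge2$ and $c\ge0$,*

$$
\alpha_p(c)\le\beta_p(c)\le\binom p2\alpha_2(c)+p\,\mathbb P(|\varepsilon_1|>cS). \tag{5}
$$

Ryan's bound on the FWER is (4) with $\alpha_p$ in place of $\beta_p$. To prove (4), we charge a wrong declaration to the member $u$ of the pair with the larger $|\varepsilon_u|$. We then condition on the populations whose estimates fall on the wrong side of $\theta_u$. The more such populations there are, the larger the critical value that the declaration must exceed.

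### 4.2 A step-down test with directional control

The function $\beta_p$ is nonincreasing and tends to zero, so the following procedure is well defined.

**Procedure 4.1** (Directional multiple range test).

Step 1. For $p=2,\ldots,k$, find $b_p\ge0$ with $\beta_p(b_p)\le p\alpha/k$, and put $c_p=\max(b_2,\ldots,b_p)$.

Step 2. Make the declarations given by (1).

By (4), this procedure controls the dFWER at level $\alpha$ for every $k$, every $\alpha$ and any number of degrees of freedom.

To indicate the size of the correction, take normal errors with known variance, $k=p=10$ and $\alpha=0.05$. Ryan's critical value is 4.47. Numerical integration at this value gives $\beta_{10}\approx0.054$, whereas the Bonferroni bound is about $0.070$. Step 1 allows $b_{10}\approx4.51$, compared with the Bonferroni value 4.61. We expect a larger correction when there are few degrees of freedom. These numbers play no part in the proofs.

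## 5 Concluding remarks

Directional control gives simultaneous confidence intervals for ranks. Suppose that population $i$ is declared larger than $\ell_i$ populations and smaller than $h_i$ populations. With probability at least $1-\alpha$, its rank lies in $[\ell_i+1,\,k-h_i]$ for all $i$, however ties among the parameters are broken.

For normal means our result falls short of the classical question, which concerns the unmodified Ryan and Tukey–Welsch values. Proposition 4.1 bounds their dFWER, but the bound is in general above $\alpha$. The proof of Proposition 3.1 does not transfer, since it uses the lack of memory of the exponential distribution.

Proposition 3.3 also shows that the Benjamini–Hochberg procedure controls the false discovery rate for pairwise exponential comparisons when all parameters are equal. We do not know whether it does so for every $\theta$.

## A Proofs

### A.1 Proof of Proposition 3.1

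Distinct leaders have distinct parameters, and one leader has parameter $\max_i\theta_i$. Fix indices $j_1,\ldots,j_r$ with $\theta_{j_1}<\cdots<\theta_{j_r}=\max_i\theta_i$. Let $\pi$ have the blocks

$$
B_s=\{i:\theta_{j_{s-1}}<\theta_i\le\theta_{j_s}\},\qquad s=1,\ldots,r,
$$

where $\theta_{j_0}=-\infty$. We claim that the leaders are exactly $j_1,\ldots,j_r$ if and only if

$$
X_{j_1}<\cdots<X_{j_r}\quad\text{and}\quad X_i>X_{j_s}\ \text{ for all }s\text{ and all }i\in B_s\setminus\{j_s\}. \tag{6}
$$

Suppose that (6) holds. Then $j_s$ has the smallest estimate in $B_s\cup\cdots\cup B_r$, so it is a leader. Any other $i\in B_s$ has $\theta_{j_s}\ge\theta_i$ and $X_{j_s}<X_i$, so it is not a leader.

Conversely, suppose that $j_1,\ldots,j_r$ are the leaders. Their estimates increase by definition. For $i\in B_s$, the minimizer of $X$ over $\{j:\theta_j\ge\theta_i\}$ is a leader, hence one of $j_s,\ldots,j_r$, hence $j_s$. This proves (6) and shows that $\Pi=\pi$.

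Now condition on (6) and on $X_{j_1},\ldots,X_{j_r}$. The remaining estimates are independent, and $X_i$ is conditioned only on $X_i>X_{j_s}$ for $i\in B_s$. We have

$$
X_{j_s}\ge\theta_{j_s}\ge\theta_i .
$$

By lack of memory, the variables $n_i(X_i-X_{j_s})$ are independent and exponential with mean $\sigma$. These are the excesses of $\pi$, and $S$ is still independent of them. Thus (A1) gives

$$
\mathbb P_\theta(\mathcal A_\Pi\text{ fails})=\mathbb E_\theta\,a_\Pi\le\max_\pi a_\pi .
$$

Finally, suppose that $\theta_u>\theta_v$ is declared although $\theta_u\le\theta_v$. Let $j$ be the leader of the block of $u$. It minimizes $X$ over a set containing $v$, so $X_j\le X_v<X_u$. By (A2), $\theta_u>\theta_j$ is declared. Two members of a block of $\Pi$ are then declared different, so $\mathcal A_\Pi$ fails. ∎

### A.2 Proof of Proposition 3.2

(i) Let $\mathcal A_\pi$ be the event that $R_B\le c_{|B|}S$ for every block with $|B|\ge2$. Since $nR_B$ is the largest excess of $B$, condition (A1) holds, and $a_\pi$ is the expression in braces. Condition (A2) was verified in §2. By Proposition 3.1,

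$$
\sup_\theta\mathrm{FWER}(\theta)\le\sup_\theta\mathrm{dFWER}(\theta)\le\max_\pi a_\pi .
$$

For the reverse inequality, let $\theta$ be constant on the blocks of $\pi$, and let the gaps between blocks tend to infinity. With probability tending to one, every set meeting two blocks has range greater than $c_kS$. On this event, a block with $R_B>c_{|B|}S$ has its two extreme members declared different. Hence $\sup_\theta\mathrm{FWER}(\theta)\ge a_\pi$.

Each factor in the product is a nonnegative increasing function of $S$. The expectation of the product is therefore at least the product of the expectations (Kimball, 1951), and

$$
a_\pi\le1-\prod_{B\in\pi,\ |B|\ge2}\{1-\alpha_{|B|}(c_{|B|})\}.
$$

This is at most $\alpha$ for the Ryan and Tukey–Welsch levels. Indeed, the block sizes sum to $k$, and a block of size at least $k-1$ is the only block in the product.

(ii) Condition (A1) holds with $\mathcal A_\pi$ the acceptance region of the local test, and $a_\pi\le\alpha$. To verify (A2), let $X_w<X_v<X_u$, and suppose that an accepted partition puts $u$ and $w$ in one block $B$. We must find an accepted partition that puts $u$ and $v$ in one block. We may assume that $v$ belongs to another block $B'$. Let $x$ and $x'$ be the smallest estimates in $B$ and $B'$.

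If $x<x'$, move $u$ to $B'$, noting that $X_u>X_v\ge x'>x$. If $x'<x$, move $v$ to $B$, noting that $X_v>X_w\ge x>x'$. In both cases the block minima and the number of blocks are unchanged, and one excess decreases. The new partition is therefore accepted, and Proposition 3.1 applies. ∎

### A.3 Proof of Proposition 3.3

**Lemma A.1.** *Let $Z_1,\ldots,Z_p$ be independent standard exponential variables, $p\ge2$, with spacings $D_j=Z_{(j+1)}-Z_{(j)}$. If $h$ is bounded and nondecreasing in each argument, then*

$$
\mathbb E\big\{h(D_1,\ldots,D_{p-1})\ \big|\ |Z_1-Z_2|\ge d\big\}
$$

*is nondecreasing in $d>0$.*

*Proof.* Let $N(d)$ be the number of pairs at distance at least $d$, and put $\Psi(d)=\mathbb E\{hN(d)\}$. The $Z_i$ are exchangeable, and $\mathbb P(|Z_1-Z_2|\ge d)=e^{-d}$. So the conditional expectation equals $e^d\Psi(d)/\binom p2$.

The spacings are independent, and $D_j$ is exponential with rate $p-j$ (Rényi, 1953). For $1\le i\le j\le p-1$, put $W_{ij}=Z_{(j)}-Z_{(i)}$, which does not involve $D_j$. Let $h_j(y)$ denote $h$ with $D_j$ replaced by $y$. We count the pairs in two ways.

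First, $N(d)=\sum_{i\le j}\mathbb 1\{W_{ij}+D_j\ge d\}$. Integrating out $D_j$ in each term gives $\Psi(d)=\int_d^\infty b(t)\,dt$, where

$$
b(t)=\sum_{i\le j}(p-j)\,\mathbb E\Big[\mathbb 1\{W_{ij}<t\}\,e^{-(p-j)(t-W_{ij})}\,h_j(t-W_{ij})\Big].
$$

Second, exactly $p-j$ points are at least $d$ above $Z_{(i)}$ if and only if $W_{ij}<d\le W_{ij}+D_j$. Hence

$$
\Psi(d)=\sum_{i\le j}(p-j)\,\mathbb E\big[\mathbb 1\{W_{ij}<d\}\,\mathbb 1\{D_j\ge d-W_{ij}\}\,h\big].
$$

In each term $h\ge h_j(d-W_{ij})$, so integrating out $D_j$ gives $\Psi(d)\ge b(d)$. The function $e^d\Psi(d)$ is locally absolutely continuous, with derivative $e^d\{\Psi(d)-b(d)\}\ge0$ almost everywhere. ∎

**The Simes inequality.** Replacing $X_i$ by $nX_i/\sigma$ and $S$ by $S/\sigma$, we may assume that the estimates in each block are standard exponential up to a common shift. Let $m\ge1$ be the number of pairs within blocks. For such a pair $e=\{i,j\}$, put $T_e=|X_i-X_j|/S$. Define $t_1>\cdots>t_m>0$ by $Q(t_r)=r\alpha/m$. Let $K$ be the largest $r$ such that at least $r$ of the $T_e$ are at least $t_r$, with $K=0$ if there is none. The Simes test rejects if and only if $K\ge1$.

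We claim that $q_{e,r}(t)=\mathbb P(K\ge r\mid T_e\ge t)$ is nondecreasing in $t$. Put

$$
J(d,s)=\mathbb P\big(K\ge r\ \big|\ |X_i-X_j|\ge d,\ S=s\big).
$$

The count $K$ is a nondecreasing function of the within-block spacings divided by $S$. So $J$ is nonincreasing in $s$. It is nondecreasing in $d$ by Lemma A.1, applied to the block of $e$ with the other blocks held fixed. This proves the claim when $\sigma$ is known.

When $\sigma$ is estimated, conditioning on $T_e\ge t$ multiplies the density of $S$ by a constant times $e^{-ts}$. Thus $S$ has the conditional distribution of $\Gamma/(\nu+t)$, where $\Gamma$ is gamma with shape $\nu$ and rate one, and

$$
q_{e,r}(t)=\mathbb E\,J\Big(\frac{t\Gamma}{\nu+t},\ \frac{\Gamma}{\nu+t}\Big).
$$

The first argument increases with $t$ and the second decreases, which proves the claim.

We finish with the summation argument of Benjamini and Yekutieli (2001). If $K=r\ge1$, then exactly $r$ of the $T_e$ are at least $t_r$. With $q_{e,m+1}=0$, it follows that

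$$
\mathbb P(K\ge1)=\sum_e\sum_{r=1}^m\frac{\mathbb P(T_e\ge t_r,\,K=r)}r
=\frac\alpha m\sum_e\sum_{r=1}^m\{q_{e,r}(t_r)-q_{e,r+1}(t_r)\}.
$$

For $r<m$ we have $q_{e,r+1}(t_r)\ge q_{e,r+1}(t_{r+1})$. Each inner sum is therefore at most $q_{e,1}(t_1)\le1$, and $\mathbb P(K\ge1)\le\alpha$.

**Directional control.** Each of the four procedures rejects the hypotheses with the smallest $p$-values, so (A2) holds. The $p$-values within a block form a set determined by $S$ and the unordered excesses. For the Holm, Hochberg and Hommel procedures, (A1) holds with $\mathcal A_\pi$ the acceptance region of the Simes test above.

For Shaffer's procedure, let $\mathcal A_\pi$ be the event that all $m$ within-block $p$-values exceed $\alpha/m$. Until a within-block pair is rejected, these $m$ hypotheses can all be true while all earlier rejections are correct. Shaffer's threshold is then at most $\alpha/m$, so (A1) holds. In every case $a_\pi\le\alpha$, and Proposition 3.1 applies. ∎

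### A.4 Proof of Proposition 4.1

Put $c_1=c_2$. For each $u$, define the disjoint sets

$$
A_u=\{j\ne u:\ X_j<\theta_u\le\theta_j\},\qquad
B_u=\{j\ne u:\ \theta_j\le\theta_u<X_j\}.
$$

Let $N_u=1+|A_u|+|B_u|$ and $t_u=c_{N_u}S$. Let $O_u=A_u$ if $\varepsilon_u>0$, and $O_u=B_u$ otherwise. Let $\mathcal E_u$ be the event that either $|\varepsilon_u|>t_u$, or some $j\in O_u$ satisfies

$$
|X_j-\theta_u|>t_u-|\varepsilon_u|\quad\text{and}\quad|\varepsilon_j|\le|\varepsilon_u|. \tag{7}
$$

**An error implies some $\mathcal E_u$.** Among the wrong declarations $\theta_u>\theta_v$, choose one that maximizes $X_u-X_v$. By the monotonicity in §2,

$$
X_j\le X_u\ \text{ whenever }\theta_j\le\theta_v,\qquad
X_j\ge X_v\ \text{ whenever }\theta_j\ge\theta_u. \tag{8}
$$

Since $\theta_u\le\theta_v$ and $X_u>X_v$, we have $\varepsilon_u>\varepsilon_v$. Replacing $(X,\theta)$ by $(-X,-\theta)$ exchanges the roles of $u$ and $v$ and preserves each $\mathcal E_i$. We may therefore assume that $|\varepsilon_u|\ge|\varepsilon_v|$, which implies $\varepsilon_u>0$.

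Let $\mathcal I=\{u\}\cup A_u\cup B_u$. By (8), the estimates in $B_u$ lie in $(\theta_u,X_u]$, and those in $A_u$ lie in $[X_v,\theta_u)$. There are two cases.

* If $X_v<\theta_u$, then $v\in A_u$, and $\mathcal I$ has range $\varepsilon_u+(\theta_u-X_v)$. By (1) this exceeds $t_u$, so (7) holds with $j=v$.
* If $X_v\ge\theta_u$, then $A_u$ is empty, and all estimates in $\mathcal I\cup\{v\}$ lie in $[\theta_u,X_u]$. This set has at least $\max(N_u,2)$ members, so (1) gives $\varepsilon_u>t_u$.

In both cases $\mathcal E_u$ occurs.

**The probability of $\mathcal E_u$.** Fix $u$. The sets $A_u$ and $B_u$ are independent of $(\varepsilon_u,S)$. Condition on $A_u$, $B_u$, $\varepsilon_u$ and $S$, and write $x=|\varepsilon_u|$ and $t=t_u$. Suppose that $x\le t$.

Let $\bar F$ be the survival function of $\varepsilon_1$, which is log-concave because the density is. The errors of the members of $O_u$ are conditionally independent. For $j\in O_u$, put $\delta=|\theta_j-\theta_u|$. Then $|X_j-\theta_u|=|\varepsilon_j|-\delta$, and $|\varepsilon_j|$ has conditional survival function $\bar F(y)/\bar F(\delta)$ for $y\ge\delta$. The conditional probability of (7) is thus

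$$
\left\{\frac{\bar F(t-x+\delta)}{\bar F(\delta)}-\frac{\bar F(x)}{\bar F(\delta)}\right\}_+
\le\left\{\frac{\bar F(t-x)}{\bar F(0)}-\frac{\bar F(x)}{\bar F(0)}\right\}_+=\rho(t,x).
$$

Here we used (2) for the first term and $\bar F(\delta)\le\bar F(0)=1/2$ for the second.

The sign of $\varepsilon_u$ is uniform and independent of $|\varepsilon_u|$. Averaging over it gives

$$
\mathbb P_\theta\big(\mathcal E_u\mid A_u,B_u,|\varepsilon_u|,S\big)
\le1-\tfrac12\big\{(1-\rho)^{|A_u|}+(1-\rho)^{|B_u|}\big\}\le\psi_{N_u}(t,x).
$$

The last inequality holds because $|A_u|+|B_u|=N_u-1$ and the sequence $a\mapsto(1-\rho)^a$ is convex. For $x>t$, the bound $\psi_{N_u}(t,x)=1$ is trivial.

Since $\psi_1\le\psi_2$ and $c_1=c_2$, averaging over $(|\varepsilon_u|,S)$ yields

$$
\mathbb P_\theta(\mathcal E_u\mid A_u,B_u)\le\max_{2\le p\le k}\frac{\beta_p(c_p)}p .
$$

Taking expectations and summing over $u$ proves (4).

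**Proof of (5).** By exchangeability, $\alpha_p(c)/p$ is the probability that $|\varepsilon_1|$ is the largest of $p$ absolute errors and that the range of these errors exceeds $t=cS$. Condition on $S$ and $\varepsilon_1$, and suppose that $x=|\varepsilon_1|\le t$. The event then requires another error, of the opposite sign, whose absolute value lies in $(t-x,x]$. Its conditional probability is therefore at most $1-(1-\rho/2)^{p-1}$, with equality if $p=2$.

Now $1-\psi_p(t,x)$ equals $(1-\rho)^r$ if $p-1=2r$, and $(1-\rho)^r(1-\rho/2)$ if $p-1=2r+1$. In both cases it is at most $(1-\rho/2)^{p-1}$. As $\psi_p=1$ for $x>t$, this proves the lower bound in (5).

For the upper bound, Bernoulli's inequality gives $\psi_p(t,x)\le(p-1)\rho/2$ for $x\le t$. By the case $p=2$ above, the expectation of $\rho/2$ on $\{|\varepsilon_1|\le cS\}$ is at most $\alpha_2(c)/2$. Substituting in (3) completes the proof. ∎
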